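# Density of continuum-wise expansive homeomorphisms in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that continuum-wise expansive homeomorphisms are $C^0$ dense on every closed topological manifold of dimension at least 2, and on every compact topological manifold with boundary of dimension at least 3. These restrictions are sharp. On closed manifolds they are also dense among the volume-preserving homeomorphisms. In that group, for connected manifolds, they are generic in dimension 2 and meagre in all higher dimensions.

## 1. Introduction

A *continuum* is a nonempty compact connected metric space. Following Kato [Ka], a homeomorphism $f$ of a compact metric space $(M,d)$ is *cw-expansive* if there is $c>0$ such that every continuum $C\subset M$ with $\operatorname{diam}f^t(C)\le c$ for all $t\in\mathbb Z$ is a point.

Manifolds are topological unless otherwise stated. Let $\mathcal H(M)$ be the homeomorphism group with the $C^0$ topology. A *good measure* on a compact manifold is a nonatomic Borel probability measure that is positive on nonempty open sets and vanishes on the boundary. Let $\mathcal H(M,\mu)$ be the subgroup preserving such a measure $\mu$. Both groups are Polish.

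### Previous results

The best density theorem known to me is the following.

**Theorem (Artigue [Ar]).** *If $M$ is a closed surface, the cw-expansive homeomorphisms are dense in $\mathcal H(M)$.*

Artigue deduces that a generic surface homeomorphism is *almost cw-expansive*: for every $\varepsilon>0$ it has a cw-expansive factor whose fibres are connected and have diameter less than $\varepsilon$. His proof approximates by an Axiom A diffeomorphism, replaces sinks and sources by planar attractors and repellers, and uses that the invariant manifolds are then curves.

The subsequent work I know of also concerns surfaces. It includes cw-expansive examples with non-locally connected stable sets in every genus [SDV], a locally $C^1$-residual set of cw-expansive, non-expansive diffeomorphisms in genus two [ACC], and the classification of $\mathrm{cw}_F$-hyperbolic surface homeomorphisms [ACOS]. I know of no earlier proof that every closed manifold of dimension at least 3 admits even one cw-expansive homeomorphism.

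### New results

**Theorem A.** *Let $M$ be a compact $n$-manifold, with $n\ge2$ if $\partial M=\emptyset$ and $n\ge3$ otherwise. Then the cw-expansive homeomorphisms are dense in $\mathcal H(M)$.*

No smooth structure or triangulation is assumed. The arc and the circle admit no cw-expansive homeomorphism (see [Ar, §3.3]), and cw-expansivity passes to powers and to closed invariant sets. So the positive-dimensional compact manifolds excluded from Theorem A admit no cw-expansive homeomorphism at all.

On closed manifolds the perturbation can be chosen conservative.

**Theorem B.** *Let $M$ be a closed manifold of dimension $n\ge2$ with a good measure $\mu$. For every $f\in\mathcal H(M)$ there is $h\in\mathcal H(M,\mu)$, arbitrarily close to the identity, such that $f\circ h$ is cw-expansive. In particular, the cw-expansive homeomorphisms are dense in $\mathcal H(M,\mu)$.*

We also determine when density in $\mathcal H(M,\mu)$ improves to genericity.

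**Theorem C.** *Let $M$ be a closed connected $n$-manifold with a good measure $\mu$.*

1. *If $n=2$, then for a generic $f\in\mathcal H(M,\mu)$ every nondegenerate continuum has a sequence of iterates converging to $M$ in the Hausdorff metric. In particular, a generic $f$ is cw-expansive, with every constant $c<\operatorname{diam}M$.*
2. *If $n\ge3$, the cw-expansive homeomorphisms are meagre in $\mathcal H(M,\mu)$.*

**Corollary D.** *Almost cw-expansivity is generic in $\mathcal H(M)$ under the hypotheses of Theorem A, and in $\mathcal H(M,\mu)$ under those of Theorem B.*

*Proof.* We follow [Ar, §3.2]. Let $E_\alpha$ be the set of $f$ for which no continuum $C$ has $\sup_t\operatorname{diam}f^t(C)\in[\alpha/2,\alpha]$. By [AAV, Theorems A and 2.12], $E_\alpha$ is open, and each of its elements has a cw-expansive factor with connected fibres of diameter at most $\alpha$. A cw-expansive homeomorphism lies in $E_\alpha$ for all small $\alpha$. Hence each set $\bigcup_{\alpha<1/k}E_\alpha$ is open and dense in the relevant group. Intersect over $k$. ∎

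On closed surfaces, Artigue further realizes the factor on $M$ itself. We do not claim this in higher dimensions.

### Method

Consider the recurrence $x_{k+1}+x_{k-1}=\varphi(x_k)$ on the circle. If $\varphi$ stretches every short interval by a factor of at least 3, then a continuum of solutions that is small in every coordinate is a point. Such a $\varphi$ can have arbitrarily small amplitude. This is the mechanism of the anti-integrable limit of Aubry and Abramovici [AA].

We transfer this mechanism to manifolds by composing $f$ with finitely many twists whose angles are given by a Weierstrass-type function. The function is chosen last, rough enough to dominate every modulus of continuity in the construction. The twists are put in general position by a Baire argument, in the spirit of the cw-transversality of [Ar].

## 2. Perturbation tools

Write $\mathbb T=\mathbb R/\mathbb Z$. We use the homeomorphic measures theorem of Oxtoby and Ulam ([OU]; for manifolds see [AP, Appendix 2]).

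**(OU)** *Any two good measures on a compact connected manifold are related by a homeomorphism fixing the boundary pointwise.*

Apply this to a coordinate ball with $\mu$-null boundary and rescale. It follows that every point of a closed manifold has a chart in which $\mu$ is Lebesgue measure. We call it a *Lebesgue chart*.

A subset of a smooth $n$-manifold is *flat* if, in some smooth chart, it is a nonempty compact convex subset of the hyperplane $x_n=0$.

**Lemma 1.** *Let $O$ be a connected smooth manifold without boundary, of dimension $n\ge2$, with a smooth positive volume. Let $D_1,\dots,D_r\subset O$ be disjoint flat sets and $V_1,\dots,V_r\subset O$ nonempty open sets. Then some compactly supported volume-preserving diffeomorphism of $O$ maps each $D_i$ into $V_i$.*

*Proof.* In a chart, write the volume as $\rho\,dx$. Let $X_0$ be a divergence-free field on $\mathbb R^n$, and write $\iota_{X_0}dx=d\beta$. For a cut-off function $\chi$, the equation $\iota_X(\rho\,dx)=d(\chi\beta)$ defines a compactly supported volume-preserving field $X$. It equals $X_0/\rho$ on any open set where $\chi=1$.

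Taking $X_0$ constant, we can move a point to any nearby point, with support in a given neighbourhood. Complements of finite sets in $O$ are connected, so we can move any $r$ distinct points to any $r$ distinct points. Choose $z_i\in D_i$ and such a diffeomorphism $g$ with $g(z_i)\in V_i$.

Now take a chart flattening $D_i$, with origin $z_i$, and let
$$X_0=-\sum_{l<n}x_l\partial_l+(n-1)x_n\partial_n .$$
Choose $\chi=1$ near $D_i$, with disjoint supports for different $i$. The flow contracts $D_i$ within itself to $z_i$, so it eventually maps $D_i$ into $g^{-1}(V_i)$. Compose with $g$. ∎

A family $\mathcal W$ of nonempty compact subsets of $M$ is *thin* if:

- it is closed in the Hausdorff metric;
- it contains every nonempty compact subset of each of its members;
- its members are nowhere dense in $M$.

For example, suppose that a continuous function on a compact subset of $M$ has nowhere dense level sets. Then the nonempty compact subsets of its level sets form a thin family.

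**Lemma 2.** *Let $M$ be a compact $n$-manifold, $n\ge2$. Let an open set $U\subset M$ be identified with $Y\times\mathbb T$, where $Y$ is open in some $\mathbb R^a\times\mathbb T^{n-1-a}$. Let $Y_0\subset Y$ be compact, $J\subset\mathbb T$ a nondegenerate closed arc, and $\mathcal W$ a thin family. Then there is a homeomorphism $g$, arbitrarily close to the identity, compactly supported in $U$ and preserving the product measure on $U$, such that*
$$g(\{y\}\times J)\notin\mathcal W\qquad\text{for all }y\in Y_0 .$$

*Proof.* Cover $Y_0$ by finitely many small closed balls $D_i$, each inside a slightly larger open ball $D_i^+\subset Y$. Choose pairwise disjoint short open intervals $I_i\subset J$. The boxes $O_i=D_i^+\times I_i$ are pairwise disjoint and as small as we wish.

Fix $i$. Some nonempty finite subset of $O_i$ is not in $\mathcal W$, since otherwise $\overline{O_i}\in\mathcal W$. As $\mathcal W$ is closed, there are nonempty open sets $V_1,\dots,V_r\subset O_i$ such that no set $\{v_1,\dots,v_r\}$ with $v_l\in V_l$ belongs to $\mathcal W$. Thus no member of $\mathcal W$ meets all the $V_l$.

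Choose distinct $t_1,\dots,t_r\in I_i$. Lemma 1 gives a volume-preserving map supported in $O_i$ that sends $D_i\times\{t_l\}$ into $V_l$ for every $l$. Let $g$ be the composition of these maps over all $i$. ∎

## 3. A criterion for cw-expansivity

In this section $M$ is any compact metric space.

A *twist* $T=(N,R,u)$ consists of a compact set $N\subset M$, a free continuous action $(R^t)_{t\in\mathbb T}$ on $N$, and a continuous function $u:M\to\mathbb R$ that is $R$-invariant on $N$ and zero outside $N$. Its *circles* are the orbits of $R$. Its *walls* are the sets $\{x\in N:u(x)=a\}$, $a\in\mathbb R$.

For a continuous $\varphi:\mathbb R\to\mathbb R$ with $\varphi(0)=0$, put
$$T^\varphi(x)=R^{\varphi(u(x))}(x)\ \text{ for }x\in N,\qquad T^\varphi(x)=x\ \text{ for }x\notin N .$$
Since $u$ vanishes on the closure of $M\setminus N$, this is a homeomorphism, with inverse $T^{-\varphi}$.

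Fix $f\in\mathcal H(M)$, twists $T_j=(N_j,R_j,u_j)$ for $1\le j\le\ell$, and $b\in(0,1/2)$. Put $P=\ell+1$. Integers not divisible by $P$ are *twist indices*, and we extend $T_j$ to them $P$-periodically. A *$b$-chain* is a sequence $x=(x_j)\in M^{\mathbb Z}$ such that:

- if $P\mid j$, then $x_{j+1}=f(x_j)$;
- if $j$ is a twist index and $x_j\notin N_j$, then $x_{j+1}=x_j$;
- if $j$ is a twist index and $x_j\in N_j$, then $x_{j+1}=R_j^{t_j}(x_j)$ for some $|t_j|\le b$.

In the third case $j$ is *active* for $x$. In the second case we put $t_j=0$. The set of allowed triples $(x_j,x_{j+1},t_j)$ is
$$\{(y,y,0):y\in M\}\cup\{(y,R_j^ty,t):y\in N_j,\ |t|\le b\}.$$
It is compact and projects injectively to $M\times M$. Hence the space $X_b$ of $b$-chains is compact, and $t_j$ is a uniformly continuous function of $(x_j,x_{j+1})$.

For $Z\subset X_b$, write $Z_j=\{x_j:x\in Z\}$. A continuum $Z\subset X_b$ is *$c$-level* if $\operatorname{diam}Z_j\le c$ for all $j$ and $u_j$ is constant on $Z_j$ for every twist index $j$.

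**Proposition 3.** *Suppose that the following hold for some $c>0$.*

**(H1)** *Let $j<k$ be consecutive active indices of some $b$-chain, with $\nu$ multiples of $P$ between them. Then $f^\nu(\gamma)\cap W$ contains no arc, for every circle $\gamma$ of $T_j$ and every wall $W$ of $T_k$.*

**(H2)** *For every $c$-level continuum $Z$ and every $i\in\mathbb Z$, there are indices $\alpha<i<\beta$, both active for all chains in $Z$, such that $Z_{\alpha+1}$ lies in a single circle of $T_\alpha$.*

*Then there is a continuous $\varphi$ with $\varphi(0)=0$ and $|\varphi|\le b$ such that $F=f\circ T_\ell^\varphi\circ\dots\circ T_1^\varphi$ is cw-expansive.*

*Proof.* **Step 1: every $c$-level continuum $Z$ is a point.**

Fix $i$ and take $\alpha,\beta$ from (H2). Let $Z'$ be the projection of $Z$ to the coordinates $\alpha+1,\dots,\beta$. It suffices to show that $Z'$ is a point. Suppose it is not.

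Choose $z\in Z'$ with the fewest active indices in this range. Being inactive is an open condition, so all points of $Z'$ near $z$ have the same active indices as $z$. By the boundary bumping theorem, every neighbourhood of a point in a nondegenerate continuum contains a nondegenerate subcontinuum. We therefore obtain a nondegenerate continuum $Z''\subset Z'$ whose points all have the same active indices $j_1<\dots<j_r=\beta$. Put $j_0=\alpha$.

Suppose that $q<r$ and that $Z''_{j_q+1}$ lies in a circle $\gamma$ of $T_{j_q}$. This is true for $q=0$. With $\nu$ as in (H1),
$$Z''_{j_{q+1}}=f^\nu(Z''_{j_q+1})\subset f^\nu(\gamma).$$
This continuum also lies in a wall of $T_{j_{q+1}}$, because $j_{q+1}$ is active and $Z$ is $c$-level. By (H1) it is a point. The coordinates $j_q+1,\dots,j_{q+1}$ determine one another, so all of them are constant on $Z''$. If $q+1<r$, it follows that $Z''_{j_{q+1}+1}$ lies in a circle of $T_{j_{q+1}}$.

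By induction $Z''$ is a point, a contradiction.

**Step 2: a uniform version.**

*For every $\rho>0$ there is $\eta(\rho)>0$ with the following property. If $Z\subset X_b$ is a continuum with $\operatorname{diam}Z_j\le c$ for all $j$ and $\operatorname{diam}u_j(Z_j)\le\eta(\rho)$ for all twist indices $j$, then $\operatorname{diam}Z_j<\rho$ for all $j$.*

Otherwise, take counterexamples with $\eta\to0$. Shift them by multiples of $P$ and pass to a subsequence, so that the conclusion always fails at the same index. A Hausdorff limit point of these continua is a nondegenerate $c$-level continuum. This contradicts Step 1.

**Step 3: the function $\varphi$.**

By uniform continuity, choose $c\ge c_1>c_2>\cdots\to0$ such that, for all chains $x,x'$ and all twist indices $j$,
$$d(x_j,x'_j)\le c_k\ \text{ and }\ d(x_{j+1},x'_{j+1})\le c_k\quad\Longrightarrow\quad|t_j-t'_j|<b4^{-k}.\tag{1}$$
Put $\eta_k=\eta(c_{k+1})$ and
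$$\varphi(v)=\sum_{k\ge1}b4^{-k}\sin(\lambda_kv).$$
Choose $\lambda_k$ inductively, so large that $2\pi/\lambda_k\le\eta_k$ and the sum of the first $k-1$ terms oscillates by at most $b4^{-k}/3$ on intervals of length $2\pi/\lambda_k$.

On such an interval the $k$-th term oscillates by $2b4^{-k}$, and the sum of the later terms by at most $2b4^{-k}/3$. Therefore
$$\max_I\varphi-\min_I\varphi\ge b4^{-k}\quad\text{for every compact interval $I$ of length at least }\eta_k.\tag{2}$$
Also $\varphi(0)=0$ and $|\varphi|\le b$.

**Step 4: conclusion.**

Each $y\in M$ determines a $b$-chain, depending continuously on $y$, with $x_{1+tP}=F^t(y)$ for all $t$ and $x_{j+1}=T_j^\varphi(x_j)$ at twist indices. For this chain $t_j=\varphi(u_j(x_j))$, whether or not $j$ is active.

By uniform continuity of the finitely many partial compositions, there is $c_*>0$ with the following property. If $C$ is a continuum with $\operatorname{diam}F^t(C)\le c_*$ for all $t$, then the corresponding continuum $Z$ of chains satisfies
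$$r:=\sup_j\operatorname{diam}Z_j\le c_1 .$$

Suppose $r>0$, and choose $k$ with $c_{k+1}<r\le c_k$. By (1), $\varphi$ oscillates by less than $b4^{-k}$ on each compact interval $u_j(Z_j)$. By (2), these intervals are shorter than $\eta_k$. Step 2 then gives $r\le c_{k+1}$, a contradiction. So $r=0$ and $C$ is a point. ∎

## 4. Closed manifolds: proof of Theorem B

Every closed manifold of positive dimension has a good measure, so this section also proves the closed case of Theorem A.

### 4.1. Blocks

A *block* is an embedding of $[-n,n]\times\mathbb T^{n-1}$ in the interior of $M$. We use its coordinates $(s,\theta_1,\dots,\theta_{n-1})$. Its *core* is the set $\{|s|<1\}$, which is open in $M$ by invariance of domain. A *$\mu$-block* is a block on which $\mu$ is a constant multiple of the product measure.

Every point lies in the core of a $\mu$-block. Indeed, take a tubular neighbourhood of a smoothly embedded $\mathbb T^{n-1}\subset\mathbb R^n$. Reparametrize it by (OU), so that Lebesgue measure becomes a multiple of the product measure. Then shrink it and translate it into position in a Lebesgue chart.

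A block carries $n-1$ twists $T_1,\dots,T_{n-1}$. For $T_k$, take $N_k=\{|s|\le k\}$ and let $R_k^t$ add $t$ to $\theta_k$. On $N_k$ put
$$u_1=1-s^2,\qquad u_k=(k^2-s^2)\sin2\pi\theta_{k-1}\quad(k\ge2),\tag{3}$$
and extend by zero. All walls are nowhere dense. On a $\mu$-block, every $T_k^\varphi$ preserves $\mu$ by Fubini's theorem.

The twists of a block will always be applied consecutively, in this order. They have two properties.

**(B1)** *We have $N_k\subset N_{k+1}$, and each circle of $T_k$ meets each wall of $T_{k+1}$ in at most two points.*

Indeed, on such a circle $u_{k+1}$ is a positive multiple of $\sin2\pi\theta_k$.

**(B2)** *Suppose that $Z$ is $c$-level, that the twists of a block have indices $j,\dots,j+n-2$, and that $Z_j$ lies in the core. Then these indices are active for all chains in $Z$, and $Z_{j+n-1}$ lies in one circle of the last twist.*

To see this, note that the twists preserve $s$, so all these indices are active. Since $u_1$ is constant, $s$ takes at most two values, so it is constant by connectedness. For $k\ge2$, constancy of $u_k$ shows in the same way that $\theta_{k-1}$ is constant just before the $k$-th twist. Neither that twist nor the later ones in the block change $\theta_{k-1}$. Thus $s,\theta_1,\dots,\theta_{n-2}$ are constant on $Z_{j+n-1}$.

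### 4.2. General position

Choose two finite lists of $\mu$-blocks such that the cores in each list cover $M$. Let $B_1,\dots,B_m$ be the first list followed by the second. We arrange the following condition.

**(GP)** *If $p\ne q$ and $G\in\{\mathrm{id},f\}$, then $G(\gamma)\cap W$ contains no arc, for every circle $\gamma$ of a twist of $B_p$ and every wall $W$ of a twist of $B_q$.*

To do so, we replace each $B_p$ by its image under some $g_p\in\mathcal H(M,\mu)$. If the $g_p$ are close to the identity, the cores in each list still cover $M$.

Fix $p\neq q$, the map $G$, a twist in each of the two blocks, and a nondegenerate closed arc $J\subset\mathbb T$ with rational endpoints. A *$J$-segment* is the part of a circle of the first twist on which its angular coordinate lies in $J$. Consider the tuples $(g_1,\dots,g_m)$ such that
$$Gg_p(\sigma)\not\subset g_q(W)$$
for every $J$-segment $\sigma$ and every wall $W$ of the second twist.

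This set of tuples is open, because the $J$-segments form a compact family and the compact subsets of walls form a closed family. It is also dense. Indeed, apply Lemma 2 in $B_p$ to the thin family of compact subsets of the sets $g_p^{-1}G^{-1}g_q(W)$, and replace $g_p$ by $g_pg$.

There are countably many such conditions. Baire's theorem gives a tuple, arbitrarily close to the identity, that satisfies them all. This proves (GP).

### 4.3. Verification of the criterion

List the twists of $B_1,\dots,B_m$ in order, and call them $T_1,\dots,T_\ell$. The indices $tP+1,\dots,(t+1)P$ form the $t$-th *period*.

Choose $\lambda>0$ such that every closed $\lambda$-ball lies in a core from each list. Put $c=\lambda/2$. Take $b$ so small that each $R_j^t$ with $|t|\le b$ moves points by at most $\lambda/(2\ell)$. Then:

**(∗)** *If $Z$ is $c$-level and $x\in Z$, then for all $j$ in the $t$-th period the set $Z_j$ lies in the closed $\lambda$-ball about $x_{tP+1}$.*

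So in every period, each list contains a block that all chains of $Z$ enter in its core. With (B2), this proves (H2). Taking $Z$ to be a single chain also shows that every chain has active indices from both lists in every period.

For (H1), let $j<k$ be consecutive active indices of a chain. There are three cases.

- If $j$ is not last in its block, then $k=j+1$ by the inclusion in (B1), and (B1) gives the conclusion.
- If $j$ is last in its block and $k$ is in the same period, they belong to different blocks and $\nu=0$. Apply (GP) with $G=\mathrm{id}$.
- Otherwise, $j$ is the last active index of its period and $k$ is the first active index of the next. Then $j$ comes from the second list, $k$ comes from the first, and $\nu=1$. Apply (GP) with $G=f$.

Proposition 3 gives $h=T_\ell^\varphi\circ\dots\circ T_1^\varphi\in\mathcal H(M,\mu)$ with $f\circ h$ cw-expansive. Since $b$ can be arbitrarily small, $h$ can be arbitrarily close to the identity. ∎

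## 5. Manifolds with boundary: end of the proof of Theorem A

Let $\partial M\ne\emptyset$ and $n\ge3$.

**A collar.** Form $M^+$ by attaching $\partial M\times[0,\infty]$ to $M$ along $\partial M\times\{\infty\}$. Extend $f$ by $f^+(y,w)=(f(y),w/2)$. The retraction $r:M^+\to M$ satisfies $rf^+=fr$. By Brown's collar theorem [Br], $r$ is a uniform limit of homeomorphisms $\psi:M^+\to M$, and then $\psi f^+\psi^{-1}\to f$.

We may therefore assume that $M$ has an open collar $\partial M\times[0,\infty)$ on which
$$f(y,w)=(f_0(y),w/2),$$
and that $w$ extends continuously to $M$ by the value $\infty$.

**Boundary blocks.** A block of the closed manifold $\partial M$ has $n-2$ twists. We thicken it to a *boundary block* of $M$ as follows. Take $N_k=\{s^2+w^2\le k^2\}$, keep the same rotations, and replace $s^2$ by $s^2+w^2$ in (3). Its core is $\{s^2+w^2<1\}$.

These twists preserve $w$, have nowhere dense walls, and satisfy (B1). All of them are active for a chain that enters the block in its core. They satisfy (B2) when all chains of $Z$ lie in $\partial M$.

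Choose two lists of blocks in $\partial M$, each with cores covering $\partial M$. The slices of the thickened walls at constant $w$ are nowhere dense in $\partial M$. As the slice and the wall vary, their compact subsets form a thin family in $\partial M$. Run the argument of §4.2 in $\partial M$, with $f_0$ and these thin families. Each thickened circle has the form $\gamma\times\{w\}$, and its image under $f$ is $f_0(\gamma)\times\{w/2\}$. So (GP) holds between the resulting boundary blocks, which we now fix.

**Interior blocks.** Choose $w_0\in(0,\infty)$ such that the cores in each list cover $\{w\le w_0\}$. Add to each list finitely many ordinary blocks whose cores cover $\{w\ge w_0\}$. Move these interior blocks by generic elements of $\mathcal H(M)$ near the identity, as in §4.2.

That argument gives (GP) whenever the circles belong to an interior block. In the remaining case, the circles belong to a boundary block and the walls to an interior block $g_q(B_q)$. The condition for a fixed $J$ is again open, and we check that it is dense.

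The sets $G^{-1}g_q(W)$ all lie in $\{w\ge2a\}$ for some $a>0$. Lemma 2 gives $g$ near the identity such that $g(\sigma)$ lies in none of them, for every $J$-segment $\sigma$ in $\{w\ge a\}$. For segments in $\{w<a\}$ this is automatic if $g$ is close enough to the identity. Now replace $g_q$ by $Gg^{-1}G^{-1}g_q$. Thus (GP) can be arranged for all pairs.

**The criterion.** Choose $\lambda,c,b$ as in §4.3. Require also that every closed $\lambda$-ball centred in $\{w\ge w_0\}$ lie in the core of an interior block.

The interior blocks lie in $\{w>w_1\}$ for some $w_1\in(0,w_0)$. If a period starts in $\{w\le w_1\}$, its twists do not change $w$. If it starts in $\{w_1\le w\le w_0\}$, they change $w$ by at most $w_1/2$, provided $b$ is small. Hence every $b$-chain satisfies
$$w(x_{tP+1})\le w_0\quad\Longrightarrow\quad w(x_{(t+1)P+1})\le\tfrac34\,w(x_{tP+1}).\tag{4}$$

Property (∗), hypothesis (H1), and the existence of $\beta$ in (H2) follow as in §4.3. It remains to find $\alpha$ for a $c$-level continuum $Z$.

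Each chain lies entirely in $\partial M$ or entirely in the interior. If all chains of $Z$ lie in $\partial M$, apply (∗) and (B2) to a boundary block in an early period.

Otherwise, take an interior chain $x\in Z$. If $w(x_{tP+1})\le w_0$ for all $t\le t_0$, then (4) gives $w(x_{t_0P+1})\le(3/4)^kw_0$ for every $k$, which is impossible. So $w(x_{tP+1})>w_0$ for arbitrarily negative $t$. In such a period, (∗) shows that all chains of $Z$ enter one interior block in its core, and (B2) gives $\alpha$.

Proposition 3 now applies for all sufficiently small $b$, which proves Theorem A. ∎

## 6. Surfaces: proof of Theorem C(1)

We use the following known result [Gu]: *on a compact connected manifold of dimension at least 2, a generic element of $\mathcal H(M,\mu)$ is topologically mixing.* By (OU), we may assume that $M$ is a smooth surface and $\mu$ is a smooth area.

Fix $\delta>0$ and a cover of $M$ by nonempty open sets $V_1,\dots,V_L$ of diameter less than $\delta$. Let $\mathcal U_\delta$ be the set of $g\in\mathcal H(M,\mu)$ such that every continuum of diameter at least $\delta$ has a $g$-iterate meeting all the $V_l$. These continua form a compact family, so $\mathcal U_\delta$ is open.

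Every element of $\bigcap_k\mathcal U_{1/k}$ has the required property. It therefore suffices to approximate a topologically mixing $f\in\mathcal H(M,\mu)$ by elements of $\mathcal U_\delta$.

**Two families of arcs.** Let $0<\eta<\delta/(4L)$. Cover $M$ by the interiors of finitely many smooth discs of diameter less than $\eta$, whose boundary circles meet transversally and without triple points. Let $\Gamma$ be the union of these circles.

At each crossing, choose one of the two circles and a short closed arc of it centred at the crossing. Choose one further short arc on each circle, away from the crossings. Take all these arcs pairwise disjoint, and call them $A_i$. On each circle, take the closures of the intervals complementary to the arcs chosen on that circle, and call them $A'_j$. The $A'_j$ are also pairwise disjoint, and the two families together cover every circle.

A continuum $C$ of diameter at least $\delta$ contains $2L$ points at mutual distances at least $\delta/(2L)$. Discs of the cover containing these points are pairwise disjoint, and $C$ meets the boundary of each. Thus
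$$C\text{ meets at least $L$ of the arcs $A_i$, or at least $L$ of the arcs $A'_j$.}\tag{5}$$

**Reference orbits.** Choose pairwise disjoint connected open neighbourhoods $O_i$ of the $A_i$, and likewise $O'_j$ of the $A'_j$, all of diameter less than $2\eta$.

Every finite Cartesian power of $f$ is topologically mixing, and $\Gamma$ is nowhere dense. By Baire's theorem there are points $a_i\in O_i$ and $a'_j\in O'_j$ such that:

- their orbits avoid $\Gamma$;
- the tuple formed by all of them has dense forward and backward orbits under $f\times\dots\times f$.

In particular, these points are nonperiodic and lie on distinct orbits.

Choose $t_0$ so that, for any distinct $i_1,\dots,i_L$, some $1\le t\le t_0$ satisfies $f^t(a_{i_l})\in V_l$ for all $l$. Require the same of the points $a'_j$, with $f^{-t}$. The finite set
$$S=\{f^t(a_i),\ f^{-t}(a'_j):1\le t\le t_0,\ \text{all }i,j\}$$
misses $\Gamma$ and all the points $a_i,a'_j$. Since $O_i\setminus S$ is connected, we can shrink $O_i$ to a connected open neighbourhood of $A_i\cup\{a_i\}$ whose closure misses $S$. Do the same for $O'_j$.

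**The perturbation.** Smooth arcs are flat. By Lemma 1 there is an area-preserving $\sigma$, supported in $\bigcup O_i$, that maps each $A_i$ into an arbitrarily small neighbourhood of $a_i$. Likewise there is $\tau$, supported in $\bigcup O'_j$, that maps each $A'_j$ into an arbitrarily small neighbourhood of $a'_j$. Put $g=\tau^{-1}f\sigma$.

Both $\sigma$ and $\tau$ are the identity on a fixed neighbourhood of $S$. So, if the target neighbourhoods are small enough,
$$g^t(A_i)=f^t(\sigma A_i),\qquad g^{-t}(A'_j)=f^{-t}(\tau A'_j)\qquad(1\le t\le t_0).$$
Moreover, any $L$ of the arcs $A_i$ are then mapped into $V_1,\dots,V_L$, respectively, by one positive iterate of $g$. The same holds for the arcs $A'_j$ with a negative iterate. By (5), $g\in\mathcal U_\delta$. Finally, $g\to f$ as $\eta\to0$. ∎

## 7. Higher dimensions: proof of Theorem C(2)

Fix $c>0$. We show that every nonempty open subset of $\mathcal H(M,\mu)$ contains a nonempty open set of maps for which $c$ is not a cw-expansivity constant. Taking $c=1/k$ for all $k$ proves the theorem.

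We insert a small normally hyperbolic circle. The persistence of its cohomology under $C^0$ perturbation is an instance of a principle of Floer [Fl]; we prove directly what we need.

We use the germ form of the stable homeomorphism theorem, equivalently of the annulus theorem. It is due to Moise for $n=3$, Kirby for $n\ge5$ and Quinn for $n=4$ (see [Ki, Qu]).

**(SH)** *An orientation-preserving germ of a homeomorphism of $(\mathbb R^n,0)$ is the germ of a homeomorphism supported in an arbitrarily small ball about $0$.*

If the germ preserves Lebesgue measure, the extension can be chosen to preserve it too. Indeed, take a smaller ball near which the extension preserves measure, and correct the extension by (OU) on the shell between the two balls. This is the standard local modification technique; see [Gu].

**Inserting the circle.** Start with $f\in\mathcal H(M,\mu)$ and a small open ball $O$ in a Lebesgue chart. By Poincaré recurrence, some $p\in O$ has a first return $f^q(p)\in O$. Compose $f$ with a conservative map supported in $O$ that takes $f^q(p)$ to $p$, as in the proof of Lemma 1. Then $p$ has period $q$.

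Take $p$ as the origin. By (SH), a further small conservative perturbation makes $f^q=Q$ near $p$, where $Q$ is the identity or the reflection in the last coordinate. Choose a small ball $B$ about $p$ on which this holds, such that $B,f(B),\dots,f^{q-1}(B)$ are disjoint and have diameter less than $c$.

On $\mathbb R^2\times\mathbb R^{n-2}$ use coordinates $(\theta,x,y)$. Here $(r,\theta)$ are polar coordinates on $\mathbb R^2$, $y\in\mathbb R^{n-2}$, and $x=r^2/2-x_0$, with $x_0>0$ so small that the circle $x=0$, $y=0$ lies in the interior of $B$. Volume is $d\theta\,dx\,dy$.

Cut off the divergence-free field $(n-2)x\partial_x-\sum y_l\partial_{y_l}$ near the origin of $(x,y)$-space, as in Lemma 1. Precompose $f$ with the resulting time-one map, which is supported in $B$. For small $a>0$ we then have
$$f^q(\theta,x,y)=(\theta,e^{n-2}x,e^{-1}Qy)\quad\text{on }D=\{|x|\le a,\ |y|\le a\}\subset B.$$

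Let $g$ be close enough to this $f$, and put $G=g^q$. Then $\operatorname{diam}g^i(D)<c$ for $0\le i<q$. Also, for $z\in D$, the point $Gz$ lies in the coordinate region and:

- (i) $|y(Gz)|<a$;
- (ii) if $x(z)=\pm a$, then $\pm x(Gz)>a$;
- (iii) $\theta(Gz)$ is not antipodal to $\theta(z)$.

It suffices to show that $\Lambda=\bigcap_{i\in\mathbb Z}G^i(D)$ contains a nondegenerate continuum, since all $g$-iterates of such a continuum have diameter less than $c$.

**Persistence.** Call a compact subset of $D$ *essential* if $\theta$ has no continuous real lift on it. A lift on a compact set extends to a neighbourhood. Hence a decreasing intersection of essential compact sets is essential. A totally disconnected compact set is not essential. So it suffices to prove that each $\Lambda_m=\bigcap_{|i|\le m}G^i(D)$, $m\ge1$, is essential.

Let $A$ be the annulus $D\cap\{y=0\}$. Let $K\subset A$ be the compact set of points whose iterates at times $0,\dots,2m$ lie in $D$. By (i), $A\setminus K$ is the disjoint union of two sets $A_+$ and $A_-$, according as the first iterate outside $D$ has $x>a$ or $x<-a$.

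By (ii), an orbit that touches a face $x=\pm a$ leaves on that side at the next step. Consequently $A_+$ and $A_-$ are open in $A$, and each contains the corresponding boundary circle of $A$.

The set $K$ is essential. Otherwise $\theta$ lifts on an open neighbourhood $V$ of $K$ in the interior of $A$. Choose a smooth function $A\to[-1,1]$ equal to $\pm1$ on the disjoint compact sets $A_\pm\setminus V$. The preimage of a regular value in $(-1,1)$ is a 1-cycle in $V$ homologous in $A$ to a boundary circle. The integral of $d\theta$ over it is nonzero, contradicting the existence of the lift.

By (iii), $\theta\circ G^m$ is homotopic to $\theta$ on $K$. Since $G^m(K)\subset\Lambda_m$, the set $\Lambda_m$ is essential. ∎
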